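\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,latexsym}
\title{Conformally compact $\sigma_k$-Yamabe metrics \\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\olg}{\overline{g}}
\newcommand{\olD}{\overline{\nabla}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\dMbar}{\del\Mbar}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\Ric}{{\mathrm{Ric}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sk}{\sigma_k}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
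Mazzeo and Pacard proved that the conformally compact metrics whose
Schouten tensor has constant $k^{\mathrm{th}}$ elementary symmetric
function form an analytic Banach manifold, which is locally a graph over
the conformal classes. Their proof rests on the calculus of edge
operators. We give a short proof, in the same function spaces and for the
whole range of weights, whose only analytic tools are the maximum
principle, classical Schauder theory and the implicit function theorem.
The linearized operator is inverted by means of one explicit barrier.
\end{abstract}

Throughout, $\Mbar$ is a compact connected manifold of dimension
$n+1\geq 3$ with nonempty boundary, $M$ is its interior, and
$\rho\in C^\infty(\Mbar)$ is positive on $M$ and vanishes to exactly first
order on $\dMbar$. We call a metric $g$ on $M$ {\it conformally compact}
when $\olg=\rho^2g$ extends to a continuous Riemannian metric on $\Mbar$,
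and {\it Poincar\'e-Einstein} when moreover $\Ric=-ng$. The perturbation
theorems for Poincar\'e-Einstein metrics \cite{GL}, \cite{L2} require the
linearized Einstein operator to be nondegenerate. Mazzeo and Pacard
\cite{MP} split the Einstein equation into $n+1$ scalar equations, and
found that none of these, taken by itself, needs such a hypothesis. This
note reproves their theorem by elementary means.

The scalar equations are built from the Schouten tensor and the
associated endomorphism,
\[
A_g=\frac{1}{n-1}\Big(\Ric-\frac{R}{2n}\,g\Big),\qquad B_g=-g^{-1}A_g .
\]
Fix $1\le k\le n+1$ and $\beta>0$. Let $\sk(B_g)$ be the
$k^{\mathrm{th}}$ elementary symmetric function of the eigenvalues of
$B_g$, and put
\[
\calF_k(g)=\sk(B_g)-\beta,\qquad
\Sigma_k=\{g\ \mbox{conformally compact}:\ \calF_k(g)=0\}.
\]
For $k>1$ the equation $\calF_k(g)=0$ is fully nonlinear, and its global
theory is delicate. On Euclidean domains it has viscosity solutions
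\cite{GLN}, but these need not be differentiable \cite{LN}, and there are
topological obstructions to smooth solutions \cite{FG}. The local theory,
in contrast, is as good as possible.

To state it, fix $0<\alpha<1$ and integers $0\le m\le\ell$. We write
$X^{\ell,m}_\gamma$ for the H\"older space called
$\rho^\gamma\Lambda_0^{\ell,\alpha,m}(M)$ in \cite{MP}. Its definition is
recalled in \S2; the index $m$ counts derivatives along the boundary. Let
$S_\gamma$ be the Banach space of symmetric $2$-tensors $h$ such that the
components of $\rho^2h$, in coordinates on $\Mbar$, lie in
$X^{\ell+2,m}_\gamma$.

\begin{theorem}[Mazzeo--Pacard]\label{th:main}
Let $0<\gamma<n+1$ and $g\in\Sigma_k\cap S_0$. There are a neighbourhood
$\calU$ of $g$ in $g+S_\gamma$, a neighbourhood $\frakS$ of $0$ in
$\{h\in S_\gamma:\tr_gh=0\}$, and a real analytic map
$\Phi:\frakS\to X^{\ell+2,m}_\gamma$ with $\Phi(0)=0$, such that
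\[
\calU\cap\Sigma_k=\{e^{2\Phi(h)}(g+h):\ h\in\frakS\}.
\]
This set is an analytic Banach submanifold of $\calU$, and it contains
exactly one metric from each conformal class that meets $\calU$.
\end{theorem}

This is Theorem~1 of \cite{MP}, in the precise form given there as
Theorem~4 (we use the numbering of the arXiv version). The ambient space
in \cite{MP} consists of the metrics in $g_0+S_\gamma$, with $g_0$
smoothly conformally compact. Any such metric $g$ is conformally compact
and lies in $S_0$, and $g+S_\gamma=g_0+S_\gamma$. The weights allowed there
are $0<\gamma<\gamma_+$, where $\gamma_+$ is the larger indicial root of
the linearization. We shall see that the indicial roots are $-1$ and $n+1$
for every $k$ and $\beta$, so our range is the same.\footnote{The explicit
expression for $\gamma_\pm$ in the arXiv version of \cite{MP} contains
misprints; for instance, the constant $c_{k,n}$ there should be
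$2^{1-k}\binom{n}{k-1}$.}

The metrics in $g+S_\gamma$ all have the same conformal infinity. A few
more lines remove this restriction. Let
$\dot X^\ell\subset X^{\ell,0}_0$ be the closed subspace of functions which
extend continuously to $\Mbar$. For $m=0$, let $\dot S\subset S_0$ consist
of the $h$ for which $\rho^2h$ extends continuously. The conformally compact
metrics in $S_0$ form an open subset of $\dot S$.

\begin{theorem}\label{th:inf}
For $m=0$, Theorem~\ref{th:main} remains true with $\dot S$ and
$\dot X^{\ell+2}$ in place of $S_\gamma$ and $X^{\ell+2,m}_\gamma$.
\end{theorem}

As in \cite{MP}, we apply the implicit function theorem in the conformal
direction, so the whole difficulty is to invert a scalar linear operator
$\calL$. In \cite{MP} this is done with the edge calculus \cite{Ma}, which
shows that $\calL$ is Fredholm of index zero and gives boundary expansions
for the elements of its kernel. Other Fredholm theorems for operators of
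this kind \cite{L2}, \cite{AILS} also depend on a parametrix. We use two
observations instead. First, for each $\gamma$ between the indicial roots
and $K$ large, $(K+\rho^{-1})^{-\gamma}$ is a strict supersolution on all
of $M$. This gives existence and uniqueness at once. Second, a tangential
derivative costs one power of $\rho$, while uniqueness holds for all weights
above $-1$. Since $\gamma-1>-1$, tangential regularity follows from
uniqueness, with no further estimate.

The underlying techniques are not new. Inverting such operators by the
maximum principle, exhaustion and rescaled Schauder estimates is the
method of Graham and Lee \cite{GL}. Commuting with tangential vector
fields inside an interval of admissible weights goes back at least to
Andersson and Chru\'sciel \cite{AC}. The special role of functions
growing like $\rho^{-1}$ is familiar from \cite{L1}. Han and Xie
\cite{HX} give a general treatment of boundary regularity by localized
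barriers. Our contribution is to see that, for this equation, the two
observations above are all that is needed. No result from these papers or
from \cite{MP} is used below.

We compute $\calL$ and construct the barrier in \S1, invert $\calL$ in
\S2, and prove the two theorems in \S3. The remaining statements of
\cite{MP}, on Einstein metrics and on closed manifolds, are discussed in
\S4.

\section{The functional $\calF_k$ and its linearization}

In this section $g\in\Sigma_k$ is of class $C^2$ on $M$ and satisfies, in
coordinates on $\Mbar$,
\begin{equation}\label{eq:dec}
\rho\,\del\olg\to0,\qquad \rho^2\del^2\olg\to0\qquad\mbox{as }\rho\to0 .
\end{equation}
We check in \S2 that this holds for all conformally compact metrics in
$S_0$.

Write $B=B_g$, and let $T$ be the gradient of $\sk$ at $B$, so that the
differential of $\sk$ at $B$ is $C\mapsto\tr(TC)$. The endomorphism $T$
is a polynomial in $B$. If $B$ is diagonal with entries $\lambda_i$, then
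$T$ is diagonal with entries $\del\sk/\del\lambda_i$. Since $\sk$ is
homogeneous of degree $k$,
\begin{equation}\label{eq:euler}
\tr(TB)=k\beta .
\end{equation}
By the standard formula
\begin{equation}\label{eq:conf}
A_{e^{2u}g}=A_g-\nabla^2u+du\otimes du-\tfrac12|du|^2g,
\end{equation}
the derivative of $B_{e^{2t\phi}g}$ at $t=0$ is
$g^{-1}\nabla^2\phi-2\phi B$. Hence
\begin{equation}\label{eq:L}
\frac{d}{dt}\Big|_{t=0}\calF_k(e^{2t\phi}g)=2k\beta\,\calL\phi,\qquad
\calL\phi=a^{ij}\nabla_i\nabla_j\phi-\phi,\qquad a=\frac{Tg^{-1}}{2k\beta}.
\end{equation}

Ellipticity comes from a classical fact \cite{CNS}, whose proof we
include. Denote by $\Gamma_k^+$ the connected component of
$\{\sk>0\}\subset\RR^{n+1}$ in which the positive orthant lies.

\begin{lemma}\label{le:cone}
On $\Gamma_k^+$ we have $\del\sk/\del\lambda_i>0$ for every $i$.
\end{lemma}

\begin{proof}
Let $\mu\in\RR^n$ be $\lambda$ with $\lambda_i$ deleted, so that
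$\del\sk/\del\lambda_i=\sigma_{k-1}(\mu)$. The conditions
$\sigma_0(\mu),\dots,\sigma_{k-1}(\mu)>0$ define a nonempty open subset
of $\Gamma_k^+$, and it suffices to show that this subset is relatively
closed. At a limit point these numbers are nonnegative. Since
$\sk(\mu)+\lambda_i\sigma_{k-1}(\mu)=\sk(\lambda)>0$, we have
$\sigma_j(\mu)>0$ for $j=k-1$ or for $j=k$. The $(n-j)^{\mathrm{th}}$
derivative of $\prod_r(t+\mu_r)$ has only real roots, by Rolle's theorem,
and its coefficients are positive multiples of
$\sigma_0(\mu),\dots,\sigma_j(\mu)$. It is positive for $t\ge0$, so its
roots are negative, and therefore all its coefficients are positive.
\end{proof}

\begin{proposition}\label{pr:ell}
The endomorphism $T$ extends continuously to $\Mbar$ and is positive
definite there. As $\rho\to0$,
\[
p:=\rho\,a^{ij}\nabla_i\nabla_j\rho^{-1}\longrightarrow1,\qquad
q:=\rho^{-2}a^{ij}\del_i\rho\,\del_j\rho\longrightarrow\frac1{n+1}.
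\]
\end{proposition}

\begin{proof}
The function $\kappa=|d\rho|^2_{\olg}=\rho^{-2}|d\rho|_g^2$ is continuous
on $\Mbar$ and positive on $\dMbar$. Applying (\ref{eq:conf}) and the
conformal change of the Hessian to $g=\rho^{-2}\olg$ gives
\begin{equation}\label{eq:B}
B=\frac{\kappa}{2}I-\olg^{-1}\big(\rho\olD^2\rho+\rho^2A_{\olg}\big),\qquad
\rho\,g^{-1}\nabla^2\rho^{-1}=\kappa I-\olg^{-1}\rho\olD^2\rho .
\end{equation}
By (\ref{eq:dec}), $\rho\olD^2\rho$ and $\rho^2A_{\olg}$ tend to zero.
So $B$ and $T$ extend continuously, with $B=\frac\kappa2I$ on $\dMbar$.
The ordered eigenvalues of $B$ define a continuous map from the connected
space $\Mbar$ to $\{\sk=\beta\}$, which sends $\dMbar$ into the positive
orthant. Its image therefore lies in $\Gamma_k^+$, and $T>0$ by
Lemma~\ref{le:cone}.

On $\dMbar$ the endomorphism $T$ is scalar, so (\ref{eq:euler}) forces
$T/(2k\beta)=I/((n+1)\kappa)$ there. The limit of $p$ now follows from the
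second formula in (\ref{eq:B}), and that of $q$ from the definition of
$\kappa$.
\end{proof}

\begin{proposition}\label{pr:bar}
If $-1<\gamma<n+1$, there are constants $K,\delta>0$ such that
\[
w=(K+\rho^{-1})^{-\gamma}\qquad\mbox{satisfies}\qquad
\calL w\le-\delta w\quad\mbox{on }M.
\]
\end{proposition}

\begin{proof}
Put $\theta=(1+K\rho)^{-1}\in(0,1]$. The chain rule gives
\begin{equation}\label{eq:Lw}
\calL w/w=\gamma(\gamma+1)\theta^2q-\gamma\theta p-1 .
\end{equation}
As $\rho\to0$, the difference between the right side and
\[
Q(\theta)=\frac{\gamma(\gamma+1)}{n+1}\,\theta^2-\gamma\theta-1
\]
tends to zero, uniformly in $K$. Now $Q<0$ on $[0,1]$. Indeed, if
$\gamma\le0$ then $Q\le-\gamma-1$ there. If $\gamma>0$ then $Q$ is convex,
$Q(0)=-1$, and $Q(1)=(\gamma+1)(\gamma-n-1)/(n+1)<0$. So there are
$\delta\in(0,\frac12)$ and $\rho_0>0$, independent of $K$, such that
$\calL w/w\le-\delta$ where $\rho\le\rho_0$. Where $\rho\ge\rho_0$ we have
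$\theta\le(1+K\rho_0)^{-1}$, so (\ref{eq:Lw}) is at most $-\frac12$ once
$K$ is large.
\end{proof}

The barrier $w=\theta^\gamma\rho^\gamma$ lies between two positive
multiples of $\rho^\gamma$. Note also that (\ref{eq:Lw}) with $K=0$
gives, for all real $\gamma$,
\begin{equation}\label{eq:ind}
\rho^{-\gamma}\calL\rho^\gamma\longrightarrow
\frac{(\gamma+1)(\gamma-n-1)}{n+1}\qquad\mbox{as }\rho\to0 .
\end{equation}
Thus the indicial roots are $-1$ and $n+1$.

\section{H\"older spaces and the invertibility of $\calL$}

Fix a finite atlas of $\Mbar$ whose boundary charts have the form $(x,y)$
with $x=\rho$, and put $D_i=\rho\del_i$ in each chart. For $z\in M$, choose
a chart in which $z$ is a definite distance from the edge, and consider the
rescaled function
\[
u_z(\zeta)=u(z+\rho(z)\zeta),\qquad |\zeta|<r,
\]
where $r>0$ is small and fixed. The space $X^{\ell,0}_\gamma$ is defined by
the norm $\sup_z\rho(z)^{-\gamma}\|u_z\|_{C^{\ell,\alpha}}$. Other choices
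of charts or of $r$ give equivalent norms.

Let $\calV$ be the space of smooth vector fields on $\Mbar$ tangent to
$\dMbar$. For $1\le m\le\ell$ define inductively
\[
X^{\ell,m}_\gamma=\{u\in X^{\ell,0}_\gamma:\
Vu\in X^{\ell-1,m-1}_\gamma\ \mbox{ for all }V\in\calV\},
\]
with the norm obtained from a finite set of generators of $\calV$ over
$C^\infty(\Mbar)$. Since $\calV$ is locally spanned by $x\del_x$ and the
$\del_{y_j}$, these are the Banach spaces of \cite{MP}. They decrease as
$\ell$, $m$ or $\gamma$ increases, and $X_0^{\ell,m}\supset C^\infty(\Mbar)$.

For $V\in\calV$ the function $V\rho/\rho$ is smooth on $\Mbar$. Hence
\begin{equation}\label{eq:comm}
[V,D_i]=(V\rho/\rho)D_i-(\del_iV^j)D_j
\end{equation}
is a smooth combination of the $D_j$. By (\ref{eq:comm}), the Leibniz rule
and induction on $m$, the maps
\begin{equation}\label{eq:alg}
D_i:X^{\ell+1,m}_\gamma\to X^{\ell,m}_\gamma,\qquad
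X^{\ell,m}_\gamma\times X^{\ell,m}_{\gamma'}\to X^{\ell,m}_{\gamma+\gamma'},
\quad (u,v)\mapsto uv,
\end{equation}
are bounded. Likewise $1/u\in X_0^{\ell,m}$ if $u\in X_0^{\ell,m}$ is
bounded away from zero.

Let $g\in S_0$ be conformally compact. The functions $\olg_z-\olg(z)$ are
bounded in $C^{2,\alpha}$, and they tend to zero uniformly as
$\rho(z)\to0$ because $\olg$ is uniformly continuous. By the
Arzel\`a--Ascoli theorem they tend to zero in $C^2$, which gives
(\ref{eq:dec}). Moreover, the first formula in (\ref{eq:B}), which does not
use the equation, shows that
\begin{equation}\label{eq:poly}
B_g\ \mbox{ is a polynomial in }\ \olg,\ \olg^{-1},\ D\olg,\ D^2\olg,
\ \mbox{ with coefficients smooth on }\Mbar .
\end{equation}
The same is true of $T$, and of $\rho$ times the Christoffel symbols of
$g$. So for $g\in\Sigma_k\cap S_0$ we have in each chart
\begin{equation}\label{eq:coef}
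\calL=\overline a^{\,ij}D_iD_j+b^iD_i-1,\qquad
\overline a^{\,ij},\,b^i\in X^{\ell,m}_0 .
\end{equation}
The matrix $\overline a=\rho^{-2}a$ is uniformly positive definite, by
Proposition~\ref{pr:ell}.

We need two textbook facts about a scalar second order uniformly elliptic
operator $L$; see \cite[Chapter~6]{GT}.
\begin{itemize}
\item[(S)] Suppose $L$ has $C^{\ell,\alpha}$ coefficients on a Euclidean
ball, $u\in C^2$ is bounded, and $Lu\in C^{\ell,\alpha}$. Then the
$C^{\ell+2,\alpha}$ norm of $u$ on the concentric ball of half the radius
is at most $C(\|Lu\|_{C^{\ell,\alpha}}+\sup|u|)$. Here $C$ depends only on
the ball, $\ell$, $\alpha$, the ellipticity constant and the norms of the
coefficients.
\item[(D)] Suppose $L$ has $C^{0,\alpha}$ coefficients and negative zeroth
order term on a smooth compact manifold, with or without boundary. For each
$f\in C^{0,\alpha}$, the equation $Lu=f$ has a unique solution
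$u\in C^{2,\alpha}$ vanishing on the boundary.
\end{itemize}
(In \cite{GT}, (D) is stated for Euclidean domains. The proof by the
continuity method is the same on a manifold.)

\begin{proposition}\label{pr:iso}
Let $g\in\Sigma_k\cap S_0$. Suppose that $0<\gamma<n+1$, or that $m=0$ and
$-1<\gamma<n+1$. Then
$\calL:X^{\ell+2,m}_\gamma\to X^{\ell,m}_\gamma$ is an isomorphism.
\end{proposition}

\begin{proof}
The map is bounded by (\ref{eq:alg}) and (\ref{eq:coef}), so it is enough
to show that it is bijective. For small $\e>0$ the set
$M_\e=\{\rho\ge\e\}$ is a smooth compact manifold with boundary. If $w$ and
$\delta$ are given by Proposition~\ref{pr:bar}, then every
$u\in C^2(M_\e)$ satisfies
\begin{equation}\label{eq:max}
\max_{M_\e}\frac{|u|}{w}\ \le\ \frac1\delta\max_{M_\e}\frac{|\calL u|}{w}
+\max_{\del M_\e}\frac{|u|}{w}.
\end{equation}
Indeed, let $N$ be the right side and $v=\pm u-Nw$. Then $\calL v\ge0$ in
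$M_\e$ and $v\le0$ on $\del M_\e$. At a positive interior maximum we would
have $\calL v\le-v<0$, so $v\le0$ everywhere.

\smallskip
{\it Uniqueness.} We claim that
\begin{equation}\label{eq:uniq}
u\in C^2(M),\quad \calL u=0,\quad u=O(\rho^s)\ \mbox{ for some }s>-1
\quad\Longrightarrow\quad u=0 .
\end{equation}
To see this, use (\ref{eq:max}) with the barrier for an exponent
$s'\in(-1,\min(s,0))$. The right side is $O(\e^{s-s'})$, which tends to
zero with $\e$.

\smallskip
{\it Existence for $m=0$.} Given $f\in X^{\ell,0}_\gamma$, use (D) to solve
$\calL u_\e=f$ on $M_\e$ with $u_\e=0$ on $\del M_\e$. By (\ref{eq:max}),
\begin{equation}\label{eq:sup}
\rho^{-\gamma}|u_\e|\le C\sup_M\rho^{-\gamma}|f|,
\end{equation}
with $C$ independent of $\e$ and $f$. By (S) and the Arzel\`a--Ascoli
theorem, some sequence $u_{\e_j}$, $\e_j\to0$, converges in
$C^2_{\mathrm{loc}}(M)$ to a solution of $\calL u=f$ obeying the same
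bound. In the variable $\zeta$ we have $D_i=(\rho/\rho(z))\del_{\zeta_i}$.
Thus by (\ref{eq:coef}), $\calL$ is elliptic with $C^{\ell,\alpha}$
coefficients, uniformly in $z$. Applying (S) to each $u_z$ gives
$u\in X^{\ell+2,0}_\gamma$.

\smallskip
{\it Existence for $m\ge1$.} Here $\gamma>0$. We use induction on $m$, for
all $\ell\ge m$ at once. Given $f\in X^{\ell,m}_\gamma$, the case
$(\ell,m-1)$ provides $u\in X^{\ell+2,m-1}_\gamma$ with $\calL u=f$. Let
$V\in\calV$. By (\ref{eq:comm}) and (\ref{eq:coef}), $[V,\calL]$ is a second
order operator in the $D_i$ with coefficients in $X^{\ell-1,m-1}_0$. Hence
\[
\calL(Vu)=Vf-[V,\calL]u\ \in\ X^{\ell-1,m-1}_\gamma .
\]
The case $(\ell-1,m-1)$ provides $v\in X^{\ell+1,m-1}_\gamma$ with
$\calL v=\calL(Vu)$. Now $Vu=\rho^{-1}V^iD_iu$ is of class $C^2$ and is
$O(\rho^{\gamma-1})$. Since $\gamma-1>-1$, (\ref{eq:uniq}) gives $Vu=v$.
As $V$ was arbitrary, $u\in X^{\ell+2,m}_\gamma$.
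\end{proof}

\section{The local structure of $\Sigma_k$}

We use the implicit function theorem in its analytic form
\cite[\S4.5]{BT}. Suppose that $\calH(h,u)$ is a real analytic map of
Banach spaces defined near $(0,0)$, that $\calH(0,0)=0$, and that
$\del_u\calH(0,0)$ is an isomorphism. Then in some product neighbourhood
$\frakS\times\calW$ of $(0,0)$, the zero set of $\calH$ is the graph of a
real analytic map $\Phi:\frakS\to\calW$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $\gamma\ge0$, (\ref{eq:alg}) shows that $X_\gamma^{\ell+2,m}$ is a
Banach algebra (up to an equivalent norm) and a module over
$X_0^{\ell+2,m}$. Convergent power series without constant term therefore
define analytic maps near its origin. For $h\in S_\gamma$ with
$\tr_gh=0$ and $u\in X_\gamma^{\ell+2,m}$, set
\[
\Psi(h,u)=e^{2u}(g+h)\in g+S_\gamma .
\]
The map $\Psi$ is analytic. Near $g$ it has the analytic inverse
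$g'\mapsto(h,u)$ given by $e^{2u}=\tr_gg'/(n+1)$ and $h=e^{-2u}g'-g$. So
$\Psi$ is a chart around $g$.

Next, $\calF_k$ is analytic from a neighbourhood of $g$ in $g+S_\gamma$ to
$X^{\ell,m}_\gamma$. Indeed, write $\rho^2g'=\olg+\eta$. Then
\[
(\olg+\eta)^{-1}=\olg^{-1}+\tau,\qquad
\tau=\sum_{j\ge1}(-\olg^{-1}\eta)^j\,\olg^{-1},
\]
and $\tau\in X_\gamma^{\ell+2,m}$ depends analytically on small $\eta$. By
(\ref{eq:poly}), $\calF_k(g')=\calF_k(g')-\calF_k(g)$ is a polynomial
without constant term in $\eta,\tau,D\eta,D^2\eta\in X_\gamma^{\ell,m}$,
with coefficients in $X_0^{\ell,m}$. It is thus analytic, by
(\ref{eq:alg}).

Put $\calH=\calF_k\circ\Psi$. By (\ref{eq:L}),
$\del_u\calH(0,0)=2k\beta\calL$, which is an isomorphism by
Proposition~\ref{pr:iso}. The implicit function theorem gives $\frakS$,
$\calW$ and $\Phi$, and we take $\calU=\Psi(\frakS\times\calW)$. If these
neighbourhoods are small, then $\calU$ consists of conformally compact
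metrics. In the chart $\Psi$, the set $\calU\cap\Sigma_k$ is the graph of
$\Phi$, and so is an analytic submanifold. Finally, $\Psi(h,u)$ and
$\Psi(h',u')$ are conformal exactly when $h=h'$, because $g+h$ and $g+h'$
have the same trace. Each conformal class that meets $\calU$ therefore
meets the graph exactly once.
\end{proof}

In particular, the conformal classes which contain a metric of $\Sigma_k$
form an open set.

\begin{proof}[Proof of Theorem~\ref{th:inf}]
Repeat the argument above with $\gamma=m=0$, in the closed subspaces
$\dot S$ and $\dot X^{\ell+2}$. By (\ref{eq:dec}) and (\ref{eq:B}),
$\calF_k$ takes values in $\dot X^\ell$. In view of
Proposition~\ref{pr:iso}, it remains to show that if $f\in\dot X^\ell$,
then the solution $u\in X_0^{\ell+2,0}$ of $\calL u=f$ extends continuously
to $\Mbar$.

Given $\e>0$, choose $\psi\in C^\infty(\Mbar)$ with $|f-\psi|\le\e$. By
(\ref{eq:coef}), $\calL\psi+\psi\in X_1^{\ell,0}$, so
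$\calL\psi+\psi=\calL v$ for some $v\in X_1^{\ell+2,0}$. Then
$u+\psi-v$ is the unique bounded function which $\calL$ sends to $f-\psi$.
Hence $|u+\psi-v|\le C\e$, by (\ref{eq:sup}) with $\gamma=0$. Since
$v=O(\rho)$, it follows that $\limsup_{\rho\to0}|u+f|\le(C+1)\e$. As $\e$
is arbitrary, $u$ extends continuously, with boundary value $-f$.
\end{proof}

\section{Poincar\'e-Einstein metrics and further remarks}

\begin{enumerate}

\item[a)] The link with Einstein metrics \cite[Theorem~3]{MP} is
algebraic, and we recall the argument given there. The equations
$\sk(B_g)=2^{-k}\binom{n+1}{k}$, $1\le k\le n+1$, together say that
$\det(tI+B_g)=(t+\frac12)^{n+1}$. Since $B_g$ is self-adjoint, this means
$B_g=\frac12I$, which is equivalent to $\Ric=-ng$. By
Theorem~\ref{th:main}, the Poincar\'e-Einstein metrics are therefore an
intersection of $n+1$ analytic submanifolds.

\item[b)] Let $M$ be closed and connected, and let
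$g\in C^{\ell+2,\alpha}$ satisfy $\sk(B_g)=\beta$. Assume that the
eigenvalues of $B_g$ lie in $\Gamma_k^+$ at one point, and hence at all
points. Then $\calL:C^{\ell+2,\alpha}\to C^{\ell,\alpha}$ is an
isomorphism by Lemma~\ref{le:cone}, (D) and (S). The proof in \S3 applies
unchanged and gives \cite[Theorem~2]{MP}. The assumption on the cone is
left implicit in that statement, but it cannot be dropped. For even $k$
the round sphere has $\sk(B_g)>0$, and its conformal transformations
produce other solutions in the same class arbitrarily close to $g$. In the
conformally compact case the boundary supplies this assumption
automatically, as we saw in Proposition~\ref{pr:ell}.

\item[c)] Proposition~\ref{pr:iso} fails for every $\gamma>n+1$. Take a
nonzero $f\le0$ in $C_c^\infty(M)$, and suppose that $\calL u=f$ with
$u\in X_\gamma^{2,0}$. Then $u>0$ by the strong maximum principle. If
$n+1<s<\gamma$, then (\ref{eq:ind}) shows that $\calL\rho^s>0$ on a collar
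of $\dMbar$. Comparison on this collar gives $u\ge c\rho^s$ with $c>0$,
which contradicts $u=O(\rho^\gamma)$.

\end{enumerate}

\end{document}
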